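\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbf K}
\newcommand{\leK}{\leq_{\K}}
\newcommand{\Lw}{L_{\omega_1,\omega}}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\rs}{\mathord{\upharpoonright}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dcl}{dcl}

\begin{document}

\title{Categoricity of classes closed under powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that a Horn sentence of $\Lw$ which is categorical in one uncountable cardinal is categorical in all of them. This settles Shelah's categoricity conjecture for Horn sentences, with $\aleph_1$ in place of the conjectured threshold $\beth_{\omega_1}$. The same holds, with threshold $\LS(\K)^+$, for every abstract elementary class $\K$ that is closed under direct powers and in which diagonal embeddings are strong. We also prove that any sentence of $\Lw$ preserved under direct powers, Horn or not, is categorical in all uncountable cardinals as soon as it is categorical in $\aleph_1$.
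\end{abstract}

Categoricity is the oldest test of whether a class of structures admits a structure theory. By Morley's theorem (\cite{Morley}), a countable first-order theory with a unique model in one uncountable cardinality has a unique model in every uncountable cardinality. For sentences of $\Lw$ this fails in both directions:
\begin{enumerate}[label=(\alph*)]
\item\label{a} for every $\alpha<\omega_1$, some sentence is categorical in all large cardinals but not in $\beth_\alpha$ (take the disjunction of a categorical sentence with one whose largest models have size $\beth_\alpha$),
\item\label{b} for every $k<\omega$, some sentence is categorical in $\aleph_0,\dots,\aleph_k$ but not in all larger cardinals (Hart and Shelah, \cite{HS}).
\end{enumerate}
Shelah's categoricity conjecture asserts that categoricity in one cardinal $\geq\beth_{\omega_1}$ implies categoricity in all such cardinals. Its versions for $L_{\chi^+,\omega}$ and for abstract elementary classes (AECs) with L\"owenheim--Skolem number $\chi$ have the threshold $\beth_{(2^\chi)^+}$; see \cite[\S 6]{Sh702}.

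Transfer theorems are known under assumptions of homogeneity (\cite{Keisler}, \cite{Sh3}) and from large cardinals (\cite{SV}). Vasey proved one for universal sentences of $\Lw$, with threshold $\beth_{\beth_{\omega_1}}$ (\cite{Vasey}), and Mazari-Armida verified the conjecture for several specific classes of modules (\cite{MA}). A recent preprint (\cite{OAI1}) proves in ZFC that some threshold works for all AECs with a given L\"owenheim--Skolem number. Its companion (\cite{OAI2}) shows that under the Continuum Hypothesis the conjectured threshold is too low for AECs in general.

Our approach comes from a different subject. De Bondt, Farah and Vignati proved in \cite{DFV} that a reduced product modulo the Fr\'echet ideal is $2^{\aleph_0}$-saturated if its theory is stable. Their proof rests on Palyutin's $h$-formulas (\cite{Palyutin}), which satisfy \L o\'s's theorem in every reduced product. Under stability these formulas define classes of equivalence relations. A type is then controlled by its positive part, and the coordinates of the product are used to meet all of its negative conditions at once. We observe that this source of saturation survives in infinitary logic, where it can take the place of compactness.

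A \emph{Horn formula} is built from implications $\bigwedge_i\alpha_i\to\beta$, with $\alpha_i$ atomic and $\beta$ atomic or false, by using conjunctions and both quantifiers. Categorical first-order Horn classes were analyzed by Givant (\cite{Givant}) and Palyutin (\cite{Palyutin}). Our first main theorem shows that neither \ref{a} nor \ref{b} occurs for infinitary ones.

\begin{thm}\label{T.Horn}
Let $\chi$ be an infinite cardinal and $\psi$ a Horn sentence of $L_{\chi^+,\omega}$ in a vocabulary of size at most $\chi$. If $\psi$ is categorical in some cardinal greater than $\chi$, then it is categorical in every cardinal greater than $\chi$. In particular, Morley's theorem holds for Horn sentences of $\Lw$.
\end{thm}

The syntactic assumption can be traded for a semantic one. No amalgamation, tameness, or cardinal arithmetic is assumed in the following.

\begin{thm}\label{T.AEC}
Let $\K$ be an AEC such that for every $M\in\K$ and $I\neq\emptyset$ we have $M^I\in\K$ and the diagonal embedding of $M$ into $M^I$ is strong. If $\K$ is categorical in some cardinal greater than $\LS(\K)$, then it is categorical in every cardinal greater than $\LS(\K)$.
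\end{thm}

Both results are special cases of Theorem~\ref{T.main}, which also characterizes the categorical classes. Closure under direct powers alone gives less control over types, but it still rules out \ref{b}.

\begin{thm}\label{T.powers}
Let $\psi$ be a sentence of $\Lw$, in a countable vocabulary, that is preserved under direct powers. If $\psi$ is categorical in $\aleph_1$, then it is categorical in every uncountable cardinal.
\end{thm}

We do not know whether $\aleph_1$ can be replaced by an arbitrary uncountable cardinal in the assumption of Theorem~\ref{T.powers} (Question~\ref{Q}).

\section{Preliminaries}

This section fixes terminology and records the infinitary form of Palyutin's \L o\'s theorem.

\subsection{Notational conventions}
Structures and index sets are nonempty. Tuples are finite and are denoted by single letters, and $Aa$ is the union of $A$ with the entries of $a$. Formulas belong to $L_{\infty,\omega}$ and have finitely many free variables. The symbols $\equiv$, $\prec$ and $\tp$ refer to this logic, and the type of $a$ over $A$ is the family of all $\tp(a,b)$ for $b$ in $A$. We freely use the back-and-forth characterization of $\equiv$ and Scott's analysis (\cite{Keisler}). In particular, if $M\equiv M'$ and $a\in M$, then every type realized in $M'$ that extends $\tp(a)$ is realized over $a$ in $M$.

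\subsection{Abstract elementary classes}
An AEC is a class $\K$ of $\tau$-structures with a partial order $\leK$ (\emph{strong substructure}) that refines the substructure relation. Both are invariant under isomorphism, and the following hold. The union of a $\leK$-directed system belongs to $\K$ and is the least upper bound of the system. If $M_0\subseteq M_1$ and both are strong in $M_2$, then $M_0\leK M_1$ (\emph{coherence}). Finally, there is a least cardinal $\LS(\K)\geq|\tau|+\aleph_0$ such that every subset $A$ of any $M\in\K$ is included in some $M_0\leK M$ of size at most $|A|+\LS(\K)$.

The models of a sentence as in Theorem~\ref{T.Horn}, ordered by elementarity for a suitable fragment, form an AEC with $\LS(\K)\leq\chi$. We need Ehrenfeucht--Mostowski models in the following form, due to Morley and Shelah (see \cite[Chapter~8]{Baldwin}).

\begin{fact}\label{F.EM}
Suppose that $\K$ has arbitrarily large models. For every infinite linear order $I$, some member of $\K$ has an expansion, in a vocabulary of size at most $\LS(\K)$, which is generated by $I$ and in which the quantifier-free type of a tuple from $I$ depends only on its order type.
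\end{fact}

\subsection{Powers and $h$-formulas}

\begin{definition}
The class of \emph{$h$-formulas} is the smallest class that contains the atomic formulas and is closed under arbitrary conjunctions, existential quantification, and the operation
\[
(\varphi,\eta)\mapsto\exists x\,\varphi\wedge\forall x\,(\varphi\to\eta).
\]
Two structures are \emph{$h$-equivalent} if they satisfy the same $h$-sentences. A partial map is an \emph{$h$-map} if it preserves $h$-formulas and their negations. A substructure is \emph{$h$-elementary} if the inclusion is an $h$-map.
\end{definition}

For nonempty sets defined by $h$-formulas, each of the assertions `$X\subseteq Z$', `$X$ is a singleton', and `$\eta$ defines a surjection from $X$ onto $Z$' is expressed by an $h$-formula in the parameters. We use this without further comment.

For an infinite cardinal $\kappa$, the \emph{free power} $F_\kappa(M)$ is the substructure of the direct power $M^{M^\kappa}$ consisting of those functions $M^\kappa\to M$ that depend on only finitely many coordinates. We identify $M$ with the constant functions.

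\begin{lemma}\label{L.Los}
Let $P$ be a direct or free power of $M$, and let $f$ be a tuple in $P$.
\begin{enumerate}
\item An $h$-formula holds of $f$ in $P$ if and only if it holds of $f(i)$ in $M$ for every index $i$.
\item A Horn formula that holds of every $f(i)$ in $M$ holds of $f$ in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on the formula. The quantifier steps use the following observation. If $\varphi(M,f(i))\neq\emptyset$ for all $i$, then we can choose $g(i)\in\varphi(M,f(i))$ so that it depends only on $f(i)$, with any prescribed admissible value at one given index. Such $g$ is a tuple in $P$.
\end{proof}

Thus $M$ is $h$-elementary in its powers, and $F_\kappa(M)$ is $h$-elementary in $M^{M^\kappa}$. Part (2) remains true if $h$-formulas are allowed on both sides of the basic implications, and `Horn' may be read in this wider sense throughout.

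\section{Generic points}

\subsection{Full structures}
An \emph{$h$-set over $A$} in a structure $P$ is a nonempty set $\varphi(P,a)\subseteq P^n$, where $\varphi$ is an $h$-formula and $a$ is a tuple from $A$. If $A$ is not mentioned, any parameters are allowed.

The \emph{hull} of an $h$-set is the least $h$-set over $\emptyset$ that includes it. The \emph{locus} $\loc(b/A)$ is the least $h$-set over $A$ that contains $b$, if there is one. Since infinite conjunctions are allowed, hulls exist, and so do loci over finite sets. The hull of $\loc(b/A)$ is $\loc(b/\emptyset)$. We write $\dcl(A)$ for the set of elements $b$ such that $\{b\}$ is an $h$-set over $A$.

\begin{definition}
A point $b$ is \emph{generic in $X$ over $A$} if $X=\loc(b/A)$. For an infinite cardinal $\kappa$, a set $Y\subseteq P$ is \emph{$\kappa$-full} if for every $A\subseteq Y$ with $|A|<\kappa$, every $h$-set over $A$ has a point in $Y$ that is generic over $A$. A structure is $\kappa$-full if it is so as a subset of itself.
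\end{definition}

An $\omega$-full subset is an $h$-elementary substructure. This follows by the Tarski--Vaught induction, since a generic point of $\varphi(P,a)$ witnesses $\exists x\,\varphi$, and it refutes $\forall x(\varphi\to\eta)$ if anything does. The next lemma plays the role of the saturation theorem of \cite{DFV}.

\begin{lemma}\label{L.free}
The free power $P=F_\kappa(M)$ is $\kappa$-full.
\end{lemma}

\begin{proof}
Let $|A|<\kappa$, and let $X=\varphi(P,f)\subseteq P^n$ with $f$ from $A$. Fix $n$ coordinates $\alpha_1,\dots,\alpha_n<\kappa$ on which no member of $A$ depends. For each value $v$ of $f$ fix a surjection $e_v\colon M^n\to\varphi(M,v)$, and let
\[
g(i)=e_{f(i)}(i(\alpha_1),\dots,i(\alpha_n)).
\]
Then $g\in X$. Suppose that an $h$-formula $\eta(g,a)$ holds, with $a$ from $A$. As $i$ varies on the chosen coordinates, $f(i)$ and $a(i)$ stay fixed while $g(i)$ runs through $\varphi(M,f(i))$. Hence $\varphi(M,f(i))\subseteq\eta(M,a(i))$ for all $i$, and $X\subseteq\eta(P,a)$.
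\end{proof}

\begin{lemma}\label{L.ext}
Suppose that $g$ is an $h$-map from $A\subseteq P$ into $P'$, that $b$ is generic in $\varphi(P,a)$ over $A$, and that $b'$ is generic in $\varphi(P',g(a))$ over $g[A]$. Then $g$ extends to an $h$-map that sends $b$ to $b'$.
\end{lemma}

\begin{proof}
For $c$ in $A$, an $h$-formula $\eta(b,c)$ holds if and only if $\varphi(P,a)\subseteq\eta(P,c)$. This is an $h$-formula in $a$ and $c$, and the same equivalence holds in $P'$.
\end{proof}

Therefore the finite $h$-maps between two $h$-equivalent $\omega$-full structures form a back-and-forth system, and such structures are $L_{\infty,\omega}$-equivalent.

\subsection{Four conditions}
An $h$-set $S\subseteq P$ is \emph{minimal} if it is not a singleton and every $h$-set $Z\subsetneq S$ with the same hull as $S$ is a singleton. A point $s\in S$ is \emph{typical} if $\loc(s/\emptyset)$ is the hull of $S$. Generic points are typical.

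\begin{definition}\label{D.C}
Fix an infinite cardinal $\chi$. We consider the following conditions on an $\omega$-full structure $P$ with at least two elements.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} There are at most $\chi$ $h$-sets over $\emptyset$.
\item\label{C2} For every $h$-formula $\varphi(x,y)$, any two sets $\varphi(P,a)$ and $\varphi(P,a')$ are equal or disjoint.
\item\label{C3} There is no infinite strictly decreasing sequence of $h$-sets with the same hull.
\item\label{C4} For every minimal $S$ and every $h$-set $X$ that is not a singleton, some $h$-formula with parameters defines a surjection from $X$ onto $S$.
\end{enumerate}
\end{definition}

Each condition transfers along a back-and-forth system, so it depends only on the $h$-equivalence class of $P$. By \ref{C1} there are at most $|A|+\chi$ $h$-sets over $A$. By \ref{C2} the nonempty sets $\varphi(P,a)$ are the classes of the partial equivalence relation
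\[
E_\varphi(x,x')=\exists y\,(\varphi(x,y)\wedge\varphi(x',y)),
\]
which is given by an $h$-formula without parameters. The restriction on hulls in \ref{C3} is necessary; see \S\ref{S.Examples}.

For the rest of this section, all ambient structures are $\omega$-full and satisfy \ref{C1} and \ref{C3}. Then all loci exist. Indeed, the $h$-sets over $A$ that contain $b$ and are included in $\loc(b/\emptyset)$ have the same hull and are closed under finite intersections. Lemma~\ref{L.ext} and a back-and-forth argument of length $\kappa$ now give the following.

\begin{lemma}\label{L.bf}
If $Y\subseteq P$ and $Y'\subseteq P'$ are $\kappa$-full and of size $\kappa$, then every $h$-map from a subset of $Y$ of size less than $\kappa$ into $Y'$ extends to an $h$-map of $Y$ onto $Y'$. \qed
\end{lemma}

A \emph{generic sequence} in $X$ over $a$ is a sequence $(g_\alpha)$ such that each $g_\alpha$ is generic in $X$ over $a$ and the earlier terms.

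\begin{lemma}\label{L.weight}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item\label{sym} If $x$ is generic in $X$ over $A$ and $\loc(c/Ax)=\loc(c/A)$, then $x$ is generic in $X$ over $Ac$.
\item\label{wt} If $(g_\alpha)_{\alpha<\kappa}$ is a generic sequence in $X$ over $a$ and $|C|<\kappa$, then some $g_\alpha$ is generic in $X$ over $Ca$.
\item\label{un} A directed union of $\kappa$-full sets is $\kappa$-full. If $\kappa\geq\chi$, then every subset of size at most $\kappa$ of a $\kappa$-full set $Y$ is included in a $\kappa$-full subset of $Y$ of size $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{sym} Let $Z=\loc(c/A)$, and suppose that an $h$-formula $\varphi(x,c,a)$ holds, with $a$ from $A$. Then $x$ belongs to $\{x'\mid Z\subseteq\varphi(x',P,a)\}$. This is an $h$-set over $A$, so it includes $X$. Since $c\in Z$, we get $X\subseteq\varphi(P,c,a)$.

\eqref{wt} Fix a tuple $c$ from $C$. Its loci over $a\cup\{g_\beta\mid\beta<\alpha\}$ decrease with $\alpha$ and have the same hull, so they drop at only finitely many steps. By \eqref{sym}, all but finitely many $g_\alpha$ are generic over $ac$. Thus fewer than $\kappa$ of them fail to be generic over $Ca$.

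\eqref{un} By \eqref{wt}, a set is $\kappa$-full if and only if, for every tuple $a$ in it, it contains a generic sequence of length $\kappa$ in every $h$-set over $a$. Both assertions follow, the second by \ref{C1}.
\end{proof}

If $S$ is minimal and over $A$, and $s\in S$ is typical, then $\loc(s/A)$ is either $S$ or $\{s\}$. This dichotomy is how surjections are found.

\begin{lemma}\label{L.onto}
Let $S$ and $X$ be $h$-sets over $A$, with $S$ minimal. Let $s\in S$ be typical and let $x$ be generic in $X$ over $A$. If $\loc(s/Ax)\neq\loc(s/A)$, then an $h$-formula defines a surjection from $X$ onto $S$.
\end{lemma}

\begin{proof}
We must have $\loc(s/A)=S$ and $\{s\}=\eta(P,x,a)$ for some $h$-formula $\eta$ and some $a$ from $A$. The points $x'\in X$ for which $\eta(P,x',a)$ is a one-element subset of $S$ form an $h$-set over $A$ containing $x$, and so they exhaust $X$. The range of the resulting function is an $h$-set over $A$ containing $s$, and so it is $S$.
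\end{proof}

\section{Stability of powers}\label{S.Stability}

In this section and the next, $\K$ is an AEC closed under direct powers, $\LS(\K)\leq\chi<\lambda$, and $N$ is the unique member of $\K$ of size $\lambda$.

Since $\K$ has arbitrarily large models, we may take $N$ to be the model that Fact~\ref{F.EM} provides for the lexicographic order $\lambda\times\bbQ$. Represent each element of $N$ as a term applied to \emph{indices} from this order. The order is dense and has no endpoints, so its finite partial isomorphisms induce a back-and-forth system on $N$. Hence the type of a tuple depends only on its terms and the order type of its indices.

Call two tuples \emph{similar over} $U\subseteq\lambda$ if they have the same terms and their indices have the same order type over $U\times\bbQ$. For $\beta\notin U$, the position of $(\beta,q)$ over $U\times\bbQ$ is determined by the least element of $U$ above $\beta$, or by its absence. If $|U|\leq\chi$, there are therefore at most $\chi$ similarity classes.

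\begin{lemma}\label{L.count}
Suppose that $Q\in\K$ and $|Q|\geq\lambda$. Then every subset of $Q$ of size at most $\lambda$ is included in some $N'\prec Q$ isomorphic to $N$. Moreover, $Q$ realizes at most $\chi$ types over every set of size at most $\chi$.
\end{lemma}

\begin{proof}
Take a fragment of size $\lambda$ that contains a Scott sentence of $N$ and formulas defining the types of its tuples. The union of an alternating $\omega$-chain gives $N'\leK Q$ of size $\lambda$ that includes the given set and is elementary for this fragment. Then $N'\cong N$, and hence $N'\prec Q$. The second assertion holds in $N$ by the count of similarity classes. It follows for $Q$ because $\chi^+\leq\lambda$.
\end{proof}

The argument for \ref{C2} below is that of \cite{Palyutin} and \cite[\S 2]{DFV}, and the one for \ref{C3} adapts Shelah's tree argument for unsuperstable theories.

\begin{proposition}\label{P.stable}
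The structure $P=F_\omega(N)$ satisfies \ref{C1}, \ref{C2} and \ref{C3}.
\end{proposition}

\begin{proof}
Every direct power of $P$ is an $h$-elementary substructure of a direct power of $N$, to which Lemma~\ref{L.count} applies. We compute types in the latter. Generic points of distinct $h$-sets over $\emptyset$ have distinct types, and \ref{C1} follows.

Suppose that $u\in\varphi(P,a)\cap\varphi(P,a')$ and $v\in\varphi(P,a)\setminus\varphi(P,a')$. In $P^\chi$, let $x_i$ be equal to $v$ at $i$ and to $u$ elsewhere. For $W\subseteq\chi$, let $y_W$ be equal to $a$ on $W$ and to $a'$ elsewhere. Then $\varphi(x_i,y_W)$ holds if and only if $i\in W$. This gives $2^\chi$ types over a set of size $\chi$, a contradiction. Thus \ref{C2} holds.

Now suppose that the sets $X_n=\varphi_n(P,a_n)$ strictly decrease and have the same hull $H$. Let $E_k=\bigwedge_{j\leq k}E_{\varphi_j}$. The domain of $E_{\varphi_j}$ is an $h$-set over $\emptyset$ that includes $X_j$, so every $E_k$ is reflexive on $H$. Pick $u_n\in X_{n+1}$ and $v_n\in X_n\setminus X_{n+1}$. Then $E_k(u_n,v_n)$ holds if and only if $k\leq n$.

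Let $I$ be the set of nonempty finite sequences from $\chi^+$. For $\sigma\in(\chi^+)^\omega$ define a tuple $b_\sigma$ in $P^I$ as follows. If $\nu$ has length $n+1$, let $b_\sigma(\nu)=v_n$ when $\nu\subseteq\sigma$, and $b_\sigma(\nu)=u_n$ otherwise. Then
\[
E_k(b_\sigma,b_{\sigma'})\iff\sigma\rs k=\sigma'\rs k.
\]
For a finite sequence $\nu$, let $c_\nu=b_\sigma$, where $\sigma$ is $\nu$ followed by zeros. The tuples $b_\sigma$, for $\sigma\in\chi^\omega$, have distinct types over $\{c_\nu\mid\nu\in\chi^{<\omega}\}$. If $\chi^{\aleph_0}>\chi$, this is already a contradiction.

Otherwise $(\chi^+)^{\aleph_0}=\chi^+\leq\lambda$, and by Lemma~\ref{L.count} we may assume that all $b_\sigma$ lie in $N$. We define $\sigma$ and finite sets $U_n\subseteq\lambda$ recursively, starting with $U_0=\emptyset$. Given $\nu=\sigma\rs n$, choose $\alpha\neq\alpha'$ in $\chi^+$ such that $d_n=c_{\nu^\frown\alpha}$ and $d_n'=c_{\nu^\frown\alpha'}$ are similar over $U_n$. Put $\sigma(n)=\alpha$, and obtain $U_{n+1}$ by adding to $U_n$ the first coordinates of the indices of $d_n$ and $d_n'$.

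Let $U=\bigcup_nU_n$. For each index $(\beta,q)$ of $b_\sigma$, let $\beta^*=\min(U\setminus\beta)$ if this exists. Fix $n$ such that $U_n$ contains all these finitely many $\beta^*$. The position of a point of $U\times\bbQ$ relative to the indices of $b_\sigma$ is determined by its position over $U_n\times\bbQ$. Hence $d_n$ and $d_n'$ have the same type over $b_\sigma$. But $E_{n+1}(b_\sigma,d_n)$ holds and $E_{n+1}(b_\sigma,d'_n)$ fails, a contradiction.
\end{proof}

\section{Two-cardinal models}

We now show that a failure of \ref{C4} produces a second model of size $\lambda$, in which some minimal set has few typical points.

\begin{proposition}\label{P.uni}
If $\K$ is also closed under free powers, then $N$ is $\lambda$-full and satisfies \ref{C1}--\ref{C4}.
\end{proposition}

\begin{proof}
The structure $F_\lambda(N)$ belongs to $\K$ and is $\lambda$-full. It satisfies \ref{C1}--\ref{C3} by Proposition~\ref{P.stable}. By Lemma~\ref{L.weight}\eqref{un}, an alternating $\omega$-chain gives a strong substructure of size $\lambda$ that is $\lambda$-full. So $N$ is $\lambda$-full and satisfies \ref{C1}--\ref{C3}.

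Suppose that $S$ and $X$, both over a tuple $b$, witness the failure of \ref{C4} in $N$. Let $S^\circ$ be the set of typical points of $S$. Fix a generic sequence $(s_\alpha)_{\alpha<\chi}$ in $S$ over $b$, and let
\[
A_0=b\cup\{s_\alpha\mid\alpha<\chi\},\qquad \Sigma=S^\circ\cap\dcl(A_0).
\]
Then $|\Sigma|\leq\chi$. By Zorn's Lemma there is a maximal set $Y$ such that $A_0\subseteq Y\subseteq N$ and $S^\circ\cap\dcl(Y)=\Sigma$. Thus for every tuple $d$ not contained in $Y$,
\begin{equation}\label{eq.new}
\text{some } s\in S^\circ\cap\dcl(Yd)\text{ is generic in $S$ over $Y$.}
\end{equation}

\begin{claim}
The set $Y$ has size $\lambda$.
\end{claim}

\begin{proof}
Otherwise $N$ contains a point $d$ generic in $X$ over $Y$. It is not contained in $Y$, because $X$ is not a singleton. Then \eqref{eq.new} and Lemma~\ref{L.onto} give a surjection from $X$ onto $S$, contrary to our assumption.
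\end{proof}

\begin{claim}
The set $Y$ is $\chi$-full.
\end{claim}

\begin{proof}
Let $C\subseteq Y$ with $|C|<\chi$, and let $Z$ be an $h$-set over $C$. For all points $d$ generic in $Z$ over $C$, the sets $\loc(d/Y)$ have the same hull as $Z$. By \ref{C3} we can choose such $d$ with $\loc(d/Y)$ minimal under inclusion. We show that $d$ is contained in $Y$.

If not, take $s$ as in \eqref{eq.new}. Choose a tuple $a$ from $Y$, extending $b$, such that $\loc(d/Y)$ is over $a$ and $\{s\}=\eta(N,d,a)$ for an $h$-formula $\eta$. By Lemma~\ref{L.weight}\eqref{wt}, some $s_\alpha$ is generic in $S$ over $Ca$. By Lemma~\ref{L.ext} and the fullness of $N$, there is an $h$-map that fixes $Ca$, sends $s$ to $s_\alpha$, and sends $d$ to some $d'$.

Then $d'$ is generic in $Z$ over $C$, and it belongs to
\[
\loc(d/Y)\cap\eta(s_\alpha,N,a).
\]
This is an $h$-set over $Y$. It does not contain $d$, since $s_\alpha\neq s$. Hence $\loc(d'/Y)\subsetneq\loc(d/Y)$, contradicting the choice of $d$.
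\end{proof}

\begin{claim}
The structure $Y$ belongs to $\K$.
\end{claim}

\begin{proof}
Consider the $\chi$-full subsets of $N$ of size $\chi$. An alternating $\omega$-chain shows that one of them is strong in $N$. By Lemma~\ref{L.bf}, applied first with $\kappa=\chi$ and then with $\kappa=\lambda$, any two of them are conjugate under an automorphism of $N$. So all of them are strong in $N$. By Lemma~\ref{L.weight}\eqref{un}, $Y$ is a directed union of such sets, and by coherence this system is $\leK$-directed.
\end{proof}

By categoricity $Y\cong N$, so $Y$ is a $\lambda$-full structure. It is $h$-elementary in $N$ and includes $\Sigma$. Hence it contains a point generic in $S$ over $\Sigma b$. This point lies in $S^\circ\cap Y$ but not in $\Sigma$, a contradiction.
\end{proof}

\section{Proofs of categoricity}

The next theorem assumes only that $M$ satisfies the right $h$-sentences. Every model inherits these from its large powers. This is why categoricity transfers all the way down, without any appeal to Hanf numbers. The argument follows the pattern of Baldwin and Lachlan (\cite{BL}).

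\begin{theorem}\label{T.full}
Suppose that $P$ is $\omega$-full and satisfies \ref{C1}--\ref{C4}, and that $\mu>\chi$. Then every structure $M$ of size $\mu$ that is $h$-equivalent to $P$ is $\mu$-full, and any two such structures are isomorphic.
\end{theorem}

\begin{proof}
We may assume that $P=F_\omega(M)$, so that $M$ is $h$-elementary in $P$. In particular, every $h$-set over $M$ has a point in $M$. By Lemma~\ref{L.bf} it suffices to prove that $M$ is a $\mu$-full subset of $P$.

We first find a minimal set over $M$. By \ref{C1} there is an element $b\in M\setminus\dcl(\emptyset)$. Consider the $h$-sets over $b$ that contain $b$, are included in $\loc(b/\emptyset)$, and are not singletons. By \ref{C3} one of them, $S$, is minimal under inclusion.

To see that $S$ is a minimal set, let $Z\subsetneq S$ be an $h$-set with the same hull, and let $b'$ be generic in $Z$ over its parameters. Then $b$ and $b'$ satisfy the same $h$-formulas. By \ref{C2} there are $h$-formulas $E$ and $E'$ without parameters such that
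\[
S=E(b,P)=E(b',P)\quad\text{and}\quad Z=E'(b',P).
\]
Transferring from $b'$ to $b$, we get $b\in E'(b,P)\subsetneq S$. Hence $E'(b,P)$ is a singleton, and so is $Z$.

\begin{claim}\label{c.S}
If $b\in A\subseteq M$ and $|A|<\mu$, then some point of $M$ is generic in $S$ over $A$.
\end{claim}

\begin{proof}
By \ref{C1} there is $B$ such that $A\subseteq B\subseteq M$, $|B|<\mu$, and every $h$-set over $B$ has a point in $B$. Take $d\in M\setminus B$. Then $X=\loc(d/B)$ is not a singleton, and \ref{C4} gives a surjection $f\colon X\to S$.

The parameters for which the formula defining $f$ defines a surjection from $X$ onto $S$ form an $h$-set over $B$. So we may assume that $f$ is defined over $B$, and then $f(d)\in M$. If $Z\subseteq S$ is an $h$-set over $B$ containing $f(d)$, then $f^{-1}[Z]$ is an $h$-set over $B$ containing $d$. It is therefore equal to $X$, and $Z=S$.
\end{proof}

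Now let $X$ be an $h$-set over $A\subseteq M$, where $|A|<\mu$. We show that $M$ contains a point generic in $X$ over $A$. By \ref{C3} we may assume that this holds, for all such sets of parameters, for the proper $h$-subsets of $X$ with the same hull. We may also assume that $X$ is not a singleton.

As in the claim, there is a surjection $f\colon X\to S$ defined over $M$. Add $b$ and the parameters of $f$ to $A$, and let $s\in M$ be generic in $S$ over $A$. Put $X_s=f^{-1}(s)$, a proper subset of $X$.

If $Z$ is an $h$-set over $A$ and $X_s\subseteq Z$, then $\{y\in S\mid f^{-1}(y)\subseteq Z\}$ is an $h$-set over $A$ containing $s$. It is equal to $S$, and so $X\subseteq Z$. This shows that $X_s$ has the same hull as $X$. It also shows that a point generic in $X_s$ over $As$ is generic in $X$ over $A$. By the inductive assumption, $M$ contains such a point.
\end{proof}

\begin{theorem}\label{T.main}
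Suppose that $\K$ is an AEC closed under direct powers and free powers, and that $\LS(\K)\leq\chi$. Then the following are equivalent.
\begin{enumerate}
\item\label{m1} $\K$ is categorical in some cardinal greater than $\chi$.
\item\label{m2} $\K$ has members with more than one element, and all of them are $h$-equivalent to a single $\omega$-full structure satisfying \ref{C1}--\ref{C4}.
\item\label{m3} $\K$ is categorical in every cardinal greater than $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume \eqref{m1}, with $\lambda$ and $N$ as in \S\ref{S.Stability}. If $M\in\K$ has more than one element, then $M^\lambda\equiv N$ by Lemma~\ref{L.count}. Thus $M$ is $h$-equivalent to $N$, and \eqref{m2} follows from Proposition~\ref{P.uni}.

Assume \eqref{m2}. Powers and the L\"owenheim--Skolem axiom provide a model in every cardinality greater than $\chi$, and Theorem~\ref{T.full} shows that it is unique. Finally, \eqref{m3} clearly implies \eqref{m1}.
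\end{proof}

\begin{proof}[Proof of Theorems~\ref{T.Horn} and~\ref{T.AEC}]
Theorem~\ref{T.Horn} follows from Lemma~\ref{L.Los} and Theorem~\ref{T.main}. For Theorem~\ref{T.AEC} we need to check closure under free powers. For a finite $u\subseteq\kappa$, let $F_u\subseteq F_\kappa(M)$ consist of the functions that depend only on the coordinates in $u$. Then $F_u\cong M^{M^u}$ belongs to $\K$. For $u\subseteq v$, the inclusion of $F_u$ into $F_v$ is isomorphic to the diagonal embedding of $F_u$ into $(F_u)^{M^{v\setminus u}}$. So $F_\kappa(M)$ is a $\leK$-directed union.
\end{proof}

\section{Arbitrary direct powers}

We turn to Theorem~\ref{T.powers}. Let $N$ be the model of $\psi$ of size $\aleph_1$. The results of \S\ref{S.Stability} apply with $\chi=\aleph_0$. Thus every uncountable model, and in particular every power $N^I$, is $L_{\infty,\omega}$-equivalent to $N$, and the set $\cT$ of types of tuples in $N$ is countable.

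Free powers need not be models of $\psi$, so we do not know in advance that $N$ is full. Instead we study how types multiply, in the spirit of Feferman--Vaught and Galvin (\cite{FV}, \cite{Galvin}).

\subsection{Products of types}
Given $t_i\in\cT$, for $i\in I$, in the same variables, choose realizations $a_i$ in $N$ and let $\prod_it_i\in\cT$ be the type of $(a_i)_i$ in $N^I$. Back-and-forth games can be played coordinatewise. Hence this operation is well-defined, commutative, and infinitely associative, and it commutes with restriction to a subtuple. Every $u\in\cT$ that extends $\prod_it_i$ has the form $\prod_iu_i$ with $u_i$ extending $t_i$, because $u$ is realized over $(a_i)_i$ in $N^I$.

The power $t^I$ is the same for all uncountable $I$. To see this, match a tuple in $N^I$ with a tuple in $N^{I'}$ if, for every type, the two sets of coordinates at which it occurs have the same size or are both uncountable. Since $\cT$ is countable, this is a back-and-forth system. We denote the common value by $t^\infty$.

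Call $e$ \emph{thick} if $e=e^\infty$. Products of thick types are thick, and $e^I=e$ for thick $e$ and every $I$. Say that $t$ \emph{absorbs} $t'$ if $tt'=t$. In this case every $h$-formula in $t$ belongs to $t'$, by Lemma~\ref{L.Los}.

\begin{lemma}\label{L.absorb}
Let $e$ be thick.
\begin{enumerate}
\item\label{ab1} The type $e$ absorbs $\prod_it_i$ if and only if it absorbs every $t_i$.
\item\label{ab2} If $t$ absorbs $e$ and $u\in\cT$ extends $t$, then $u$ absorbs a thick extension of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{ab1} Let $t=\prod_{i\in I}t_i$. If $e$ absorbs every $t_i$, then $et=\prod_i(et_i)=e^I=e$. Conversely, if $et=e$, then $et^\infty=(et)^\infty=e$. Since $t^\infty=\prod_it_i^\infty$ absorbs each $t_i$, so does $e$.

\eqref{ab2} We have $t=t\prod_{i<\omega_1}e$, so $u=u'\prod_{i<\omega_1}u_i$ with every $u_i$ extending $e$. Some type $v$ occurs uncountably often among the $u_i$. Then $u$ absorbs $v^\infty$, which extends $e$.
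\end{proof}

For every structure $Q\equiv N$ and every thick $e$, add a predicate for the set of tuples whose type is absorbed by $e$. Denote the resulting expansion by $Q^+$. The new predicates are $L_{\infty,\omega}$-definable, and $(Q^I)^+=(Q^+)^I$ by Lemma~\ref{L.absorb}\eqref{ab1}. From now on, $h$-formulas may use these predicates. The proof of Proposition~\ref{P.stable} applies verbatim to $N^+$, so
\[
P=F_\omega(N^+)
\]
satisfies \ref{C1}--\ref{C3}.

By the type of a tuple in $P$ we mean its type in $N^{N^\omega}$. This type is thick, since each value of the tuple is taken uncountably often. Every thick type is realized by a constant tuple. Two thick types containing the same $h$-formulas absorb each other, and so they are equal. Lemma~\ref{L.ext} therefore shows that every thick extension of the type of a tuple $a$ in $P$ is realized over $a$ in $P$.

\subsection{The proof of Theorem~\ref{T.powers}}
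For every uncountable model $M$ of $\psi$, the expansion $M^+$ is $h$-equivalent to $P$. By Theorem~\ref{T.full}, it suffices to prove that $P$ satisfies \ref{C4}.

Suppose that $S$ and $X=\xi(P,c)$, both over $c$, witness its failure. Let $r(z)$ be the type of $c$. Let $p(y,z)$ be the type of $(s,c)$, where $s$ is generic in $S$ over $c$. Both types are thick.

In what follows, $v$ is a tuple of variables extending $z$. Call a thick type $f(x,v)$ \emph{generic} if it is realized in $P$ by some $(d,a)$ such that $a$ extends $c$ and $d$ is generic in $X$ over $a$. Call $t(x,v)\in\cT$ \emph{free} if it extends $r$, contains $\xi(x,z)$, and absorbs a generic type.

\begin{claim}\label{c.free}
If $t(x,v,y)\in\cT$ extends $p(y,z)$ and its restriction to $(x,v)$ is free, then $t$ is free, with $(v,y)$ in place of $v$.
\end{claim}

\begin{proof}
By Lemma~\ref{L.absorb}\eqref{ab2}, $t$ absorbs a thick extension $f_1$ of a generic type $f(x,v)$. Since $p$ absorbs itself, $t$ also absorbs a thick extension $f_2$ of $p$. Then $t$ absorbs $f_1f_2$. This type is thick and contains $\xi(x,z)$. It extends $p$, because $p$ absorbs the restriction of $f_1$ to $(y,z)$. Realize it by $(d,a,s)$ in $P$, with $a$ extending $c$. Then $d\in X$, and $s$ is typical in $S$.

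We check that $d$ is generic in $X$ over $a$. Suppose that an $h$-formula $\eta(d,a)$ holds. Then $\eta\in f$ by Lemma~\ref{L.Los}. Since $f$ is generic, $X$ is included in one class of $E_\eta$. That class contains $d$, so it is $\eta(P,a)$.

There is no surjection from $X$ onto $S$, so Lemma~\ref{L.onto} gives $\loc(s/ad)=\loc(s/a)$. By Lemma~\ref{L.weight}\eqref{sym}, $d$ is generic in $X$ over $as$. Hence $f_1f_2$ is generic.
\end{proof}

\begin{claim}\label{c.pair}
If $Z\equiv N$ is countable and $c_0\in Z$ realizes $r$, then there is a countable $Z'\succ Z$ such that $Z'\neq Z$ and $p(Z',c_0)=p(Z,c_0)$.
\end{claim}

\begin{proof}
A \emph{condition} consists of a tuple $a$ in $Z$ extending $c_0$ and a type $u(x,w,v)\in\cT$, such that $u\rs v=\tp(a)$ and $u\rs(x,v)$ is free. Here $x$ and $w$ name elements of the structure to be built. The generic type in the variables $(x,z)$ gives an initial condition. Conditions can be extended in three ways.

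First, $u$ can be replaced by any extension in $\cT$ that has more variables $w$.

Second, $a$ can be replaced by any longer tuple $a'$ from $Z$. To see this, let $f$ be a generic type absorbed by $u\rs(x,v)$. By Lemma~\ref{L.absorb}\eqref{ab2}, $u$ absorbs a thick extension $f_1$ of $f$, and $\tp(a')$ absorbs a thick extension $f_2$ of $f\rs v$. Realize $f_2$ in $P$ by a tuple $b'$ extending $c$, and let $b$ be its part corresponding to $v$. Take $d$ generic in $X$ over $b'$. Then $(d,b)$ realizes $f$ by Lemma~\ref{L.ext}, so some $(d,d',b)$ in $P$ realizes $f_1$. Let $f'$ be the type of $(d,d',b')$.

By realizing $u$ over $a$ in $Z$, we obtain $u_0\in\cT$ that extends both $u$ and $\tp(a')$. Then $u_0f'$ extends $uf_1=u$ and $\tp(a')f_2=\tp(a')$, and it absorbs $f'$. This is the required condition.

Third, suppose that $u$ implies $p(y,z)$ for one of the variables $y$ in $(x,w)$. Choose $s\in Z$ such that $(a,s)$ realizes $u\rs(v,y)$. Append $s$ to $a$, and declare it equal to $y$. By Claim~\ref{c.free}, the result is a condition.

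Now build an increasing sequence of conditions, using countably many variables in all. Arrange that every element of $Z$ is eventually used, that every extension in $\cT$ of the type assigned to a tuple is eventually witnessed, and that the third step is applied to every eligible variable. After identifying the names that are declared equal, we obtain a countable structure $Z'\supseteq Z$.

The assigned types give a back-and-forth system between $Z'$ and $N$. They are therefore the actual types, and $Z\prec Z'$. By the third step, $p(y,c_0)$ has no new realizations. Finally, $X$ is not a singleton, so neither a generic type nor a free type makes $x$ equal to a tuple of parameters. Hence $Z'\neq Z$.
\end{proof}

We conclude by Vaught's two-cardinal argument. Iterating Claim~\ref{c.pair} $\omega_1$ times, with unions at limit stages, gives a model of $\psi$ of size $\aleph_1$ in which $p(y,c_0)$ has only countably many realizations.

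On the other hand, $S$ has at least two generic points over $c$. So there are distinct $s,s'\in N$ realizing $p$ over the same tuple $c_1$. Since $p$ is thick, every function from $\omega_1$ to $\{s,s'\}$ realizes $p(y,c_1)$ in $N^{\omega_1}$. Thus a countable elementary substructure of $N^{\omega_1}$ containing $c_1$ has a countable elementary extension with a new realization of $p(y,c_1)$.

All pairs $(Z,c_0)$ as in Claim~\ref{c.pair} are isomorphic, so each of them has such an extension. A chain of length $\omega_1$, with bookkeeping, now gives a model of size $\aleph_1$ in which $p(y,c')$ has uncountably many realizations for every $c'$ realizing $r$. The two models are not isomorphic. This contradiction completes the proof. \qed

\section{Concluding remarks}

\subsection{Examples}\label{S.Examples}
The threshold in Theorems~\ref{T.Horn} and~\ref{T.AEC} is optimal, since vector spaces over $\bbQ$ are not $\aleph_0$-categorical.

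Categorical Horn classes need not be elementary. For a unary function symbol $g$, consider the sentence
\[
\forall x\,\forall y\,(g(x)=g(y)\to x=y)\ \wedge\ \forall x\,\neg\bigwedge_{n}\exists y\,(g^n(y)=x).
\]
It is Horn in the wider sense described after Lemma~\ref{L.Los}. Its models are the disjoint unions of copies of $\omega$ with the successor function, so it is categorical in all uncountable cardinals. It is not preserved under ultrapowers. The ranges of the maps $g^n$ form an infinite strictly decreasing sequence of $h$-sets, which explains the restriction on hulls in \ref{C3}.

\subsection{Direct powers and larger cardinals}
Preservation under direct powers is strictly weaker than preservation under both direct and free powers, as the class of atomic Boolean algebras shows. Under the weaker assumption, Claim~\ref{c.pair} produces a two-cardinal model only in $\aleph_1$. The proof of Proposition~\ref{P.uni} works in every cardinality, but it needs a full model. We have not been able to combine the two arguments.

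\begin{question}\label{Q}
Suppose that a sentence of $\Lw$ is preserved under direct powers and is categorical in some cardinal greater than $\aleph_1$. Is it categorical in $\aleph_1$?
\end{question}

By Theorem~\ref{T.powers}, a positive answer would extend Morley's theorem to all such sentences.

\end{document}
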